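# Slow β relaxation in mode coupling theory: Cole-Cole peaks with temperature-dependent width and relaxation time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dielectric spectroscopy on benzophenone showed that the Cole-Cole peak of mode coupling theory (MCT) differs from the Johari-Goldstein β relaxation: the former has a fixed width and frequency, while both vary strongly for the latter. We prove that idealized MCT possesses a second Cole-Cole law without this defect. In a two-correlator model with couplings of high order, a β peak appears in the liquid and in the glass. Its exponent $a$ follows from one coupling constant via $\sin(\pi a)/(\pi a)=\kappa$ and can take any value between 0 and 1. Its relaxation time scales as $W^{1/a}$ with constant $W$, so the peak broadens and slows down as the coupling grows. Up to a prefactor, the host correlator of this model attains a universal upper bound on the relaxation time of one-component models. We also derive exact bounds on slow relaxation in glasses with quadratic couplings, including the model used for benzophenone. All results refer to overdamped dynamics.

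## I. INTRODUCTION

Besides the α relaxation, many glass formers show a secondary loss peak that persists in the glass, the Johari-Goldstein (JG) β relaxation [1]. It is usually described by the Cole-Cole (CC) function

$$\chi(\omega)=\frac{\Delta}{1+(i\omega\tau_\beta)^{a}} . \tag{1}$$

On cooling, $a=1-\alpha_{CC}$ decreases and $\tau_\beta$ grows by many decades.

Idealized mode coupling theory (MCT) [2] also knows a CC law. At the critical temperature the memory kernel decays as a power law, which a suitably coupled probe converts into Eq. (1) [3-5]. Götze and Sperl explained optical Kerr effect data on benzophenone (BZP) in this way [4,5], using the Sjögren model [6]. Here $a$ is the critical exponent, which lies below 0.396, and neither $a$ nor $\tau_\beta$ depends on temperature.

Lunkenheimer, Pardo, Köhler, and Loidl [7] compared this peak with the dielectric β relaxation of BZP. They found Arrhenius behavior of $\tau_\beta$ in the glass and a strongly varying exponent, which seems to exceed 0.4 above 220 K. They concluded that the two peaks are separate phenomena in the theory as it stood, and that a CC peak with variable frequency and width would be needed to cover the JG process.

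Other approaches have added a relaxation mechanism to the idealized theory. Greenall and Cates [8] obtained a β-like process from vertices that decay on a prescribed time scale. Domschke *et al.* [9] described the excess wing with the help of a hopping term. Current applications of the idealized theory are still restricted to conditions where JG relaxations can be neglected [10].

In the present work we show that the peak asked for in Ref. [7] exists within idealized MCT (Theorem 2). We also show that its mechanism is extremal (Theorem 1), and we bound what conventional models can do (Theorems 3 and 4).

Two ingredients are borrowed. The first is the conversion of a power-law modulus into a CC peak [3-5]. The second is a kernel proportional to $1/(1-\phi)$. It corresponds to the marginal, logarithmically correlated case of the mean-field dynamics in a random potential [11,12]. Temperature-dependent diffusion exponents are well known for such potentials in finite dimensions [13,14]. Formally, our exponent relation follows from inserting a power law into the equation of motion, and we claim no priority for that step. What we prove is that the dynamics selects this power law, that it yields a slow β peak, and that it cannot be exceeded.

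## II. MODEL AND METHODS

We consider finitely many correlators with $\phi_q(0)=1$ and

$$\tau_q\dot\phi_q+\phi_q+\int_0^t m_q(t-t')\dot\phi_q(t')\,dt'=0,\qquad m_q(t)=F_q(\phi(t)). \tag{2}$$

Here $\tau_q>0$, and the $F_q$ are polynomials with non-negative coefficients. We use two known facts [15,16].

(a) The solution is unique and completely monotone: $\phi_q(t)=\int e^{-\gamma t}d\rho_q(\gamma)$ with a probability measure $\rho_q$.

(b) The limit $f=\phi(\infty)$ is the largest solution of $f_q/(1-f_q)=F_q(f)$ and is reached by iterating this equation from $f_q=1$. As the iteration is monotone, every $u\in[0,1)^n$ with $u_q/(1-u_q)\le F_q(u)$ for all $q$ obeys $u\le f$.

For $s>0$ let $\langle h\rangle_s=s\int_0^\infty e^{-st}h(t)\,dt$. This is an average with a probability weight, and $\langle t^b\rangle_s=\Gamma(1+b)s^{-b}$. With $y_q=1-\phi_q$ and $\chi_q(s)=\langle y_q\rangle_s$, Eq. (2) reads

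$$K_q(s)\equiv 1/\chi_q(s)=1+s\tau_q+\langle m_q\rangle_s . \tag{3}$$

At $s=i\omega$, $\chi_q$ is the normalized susceptibility.

A Bernstein function is a non-negative function with a completely monotone derivative; $y_q$ is an example. Pointwise limits of Bernstein functions are Bernstein functions. Products of completely monotone functions are completely monotone, and so are $1/x$ and $e^{-x}$ for a Bernstein function $x>0$ [17]. For a completely monotone $h$ and a Bernstein function $x$, Jensen's inequality and monotonicity give

$$h(t)\le\langle h\rangle_{1/t},\qquad \langle x\rangle_{1/t}\le x(t)\le e\,\langle x\rangle_{1/t}. \tag{4}$$

Our main tool is a comparison rule.

**Lemma 1.** *Let $c(t)=\int e^{-\gamma t}d\mu(\gamma)$ with $\mu\ge0$, and let $\langle c|h|\rangle_s<\infty$. If $\langle h\rangle_{s'}\ge0$ for all $s'\ge s$, then $\langle ch\rangle_s\ge0$. The inequality is strict if $\langle h\rangle_{s'}>0$ for all $s'>s$ and $c$ is not constant.*

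*Proof.* By Fubini's theorem, $\langle ch\rangle_s=\int \frac{s}{s+\gamma}\langle h\rangle_{s+\gamma}\,d\mu(\gamma)$. ∎

For $0<\kappa<1$, the exponent $a\in(0,1)$ is defined throughout by

$$\frac{\sin\pi a}{\pi a}=\frac1{\Gamma(1+a)\Gamma(1-a)}=\kappa . \tag{5}$$

It falls from 1 to 0 as $\kappa$ rises from 0 to 1.

Our model consists of a host correlator $\phi$, with friction time $\tau=Nt_0$, and a probe correlator $\phi_A$:

$$m=\kappa\,(\phi+\phi^2+\dots+\phi^{N-1})+G(\phi),\qquad m_A=w\,m+G_A(\phi). \tag{6}$$

$G$ and $G_A$ are fixed polynomials with non-negative coefficients and no constant term. We put

$$g=G_A(1),\qquad W=wN/(1+g).$$

By (b), $G=0$ gives a liquid, and $G=v\phi^2$ with $v\ge4$ gives an ideal glass. The kernels contain no hopping term and no explicit time dependence.

## III. RESULTS AND DISCUSSION

### A. Host dynamics and α relaxation

We begin with a bound that is not specific to Eq. (6).

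**Theorem 1.** *Consider one correlator with kernel $F$, and let $V=1+F(1)$. Suppose that for some $0<\kappa<1$ and $B\ge1$,*

$$1+F(u)\le(1-\kappa)B+\frac{\kappa}{1-u}\qquad\text{for }1-1/B\le u<1. \tag{7}$$

*Then, with $t_1=3\tau/(aV)$, for all $s>0$*

$$1+\langle m\rangle_s\le B+V\,\Gamma(1-a)\,(st_1)^a . \tag{8}$$

In a liquid one takes $B=1$. The smallest admissible $1/\kappa$ is then the factor by which the couplings must be multiplied to reach the transition. In a glass one takes $B=1/(1-f)$. In both cases, Eq. (8) bounds the modulus by that of a CC function.

*Proof.* The function $H(y)=1+F(1-y)$ is convex on $[0,1]$. Put $\theta=t/t_1$ and define

$$\zeta=\frac{\kappa}{V}\,\theta^a\,\mathbf 1_{\theta>1},\qquad z=\frac{\zeta}{1+B\zeta},\qquad Z(s)=\langle z\rangle_s .$$

Equation (7) and $H(0)=V$ give $H(z)\le B+V\min(1,\theta^{-a})$. Jensen's inequality gives $1/Z\ge B+1/\langle\zeta\rangle_s$. We claim that

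$$s\tau+\langle H(z)\rangle_s<1/Z(s)\qquad\text{for all } s>0. \tag{9}$$

With $\xi=st_1$, it suffices to show

$$\frac{a\xi}{3}+\langle\min(1,\theta^{-a})\rangle_s<\frac1{\kappa\langle\theta^a\mathbf 1_{\theta>1}\rangle_s}.$$

For $\xi\le1$, the average on the left equals

$$\Gamma(1-a)\xi^a-\xi\int_0^1(\theta^{-a}-1)e^{-\xi\theta}d\theta\;\le\;\Gamma(1-a)\xi^a-\frac{a\xi}{e(1-a)} .$$

By Eq. (5), the right side is at least $\Gamma(1-a)\xi^a$. Since $e<3$, the claim follows. For $\xi\ge1$ we have $\langle\theta^a\mathbf 1_{\theta>1}\rangle_s\le(1+1/\xi)e^{-\xi}\le2e^{-\xi}$. The right side then exceeds $e^\xi/2>1+\xi/3$, which proves Eq. (9).

Convexity gives $H(y)-H(z)\le-F'(\phi)(y-z)$, and $F'(\phi(t))$ is completely monotone. By Lemma 1,

$$\chi\ge Z\text{ on }[s,\infty)\quad\Longrightarrow\quad\langle H(y)\rangle_s\le\langle H(z)\rangle_s . \tag{10}$$

For large $s$ we have $\chi>Z$, because $\chi\ge1/(V+s\tau)$ while $Z$ decays exponentially. If the two functions met, Eqs. (3), (9), and (10) would give $1/\chi<1/Z$ at the largest meeting point, a contradiction. Thus Eq. (10) applies to every $s$, and $\langle H(z)\rangle_s\le B+V\langle\theta^{-a}\rangle_s$ yields Eq. (8). ∎

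The host of Eq. (6) has

$$H(y)=1-\kappa+\kappa\,\frac{1-(1-y)^N}{y}+G(1-y). \tag{11}$$

It satisfies Eq. (7) with $B=1+G(1)/(1-\kappa)$ and $V=\kappa N+O(1)$. For this host a matching bound holds in the opposite direction.

**Lemma 2.** *For the host of Eq. (6), with $t_2=at_0/\Gamma(1/a-1)$, for all $s>0$*

$$K(s)>\frac{N(st_2)^a}{\Gamma(1+a)} . \tag{12}$$

*Proof.* Equation (11) gives $H(y)\ge H_*(y)$, where

$$H_*(y)=\kappa\,\frac{1-e^{-Ny}}{y}=\kappa\int_0^Ne^{-ky}dk .$$

Take $z=(t/t_2)^a/N$ and $Z=\langle z\rangle_s$, so that Eq. (12) is the statement $\chi<Z$. Equation (5) gives $\kappa\langle1/z\rangle_s=1/Z$. Moreover,

$$\langle e^{-Nz}/z\rangle_s\le s\int_0^\infty \frac{e^{-Nz}}{z}\,dt=sNt_2\,\frac{\Gamma(1/a-1)}{a}=s\tau .$$

Hence $s\tau+\langle H_*(z)\rangle_s>1/Z$.

For large $s$ we have $\chi\le1/(s\tau)<Z$. Suppose the two functions meet, and take the largest meeting point. Convexity gives $H_*(y)\ge H_*(z)+|H_*'(z)|(z-y)$, and $|H_*'(z(t))|$ is completely monotone. Lemma 1 then gives $\langle H_*(y)\rangle_s\ge\langle H_*(z)\rangle_s$. Thus $1/\chi>1/Z$, a contradiction. ∎

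In a liquid, define the α relaxation time by $K(1/\tau_\alpha)=2$. Theorem 1 shows that every one-component liquid obeys $\tau_\alpha\le C(\kappa)\,\tau V^{1/a-1}$. For Eq. (6) with $G=0$ and large $N$, Eqs. (8) and (12) give

$$\tau_\alpha\asymp t_0N^{1/a}\asymp\tau V^{1/a-1}, \tag{13}$$

where $\asymp$ means equality up to factors bounded in terms of $\kappa$. The exponent $1/a-1$ is therefore optimal. In particular, at fixed $\kappa$, a large total coupling $V$ is necessary for a slow host.

### B. β relaxation

For small $w$, define $\tau_\beta$ by $K(1/\tau_\beta)=(1+g)/w$. The solution exists and is unique, since $K$ increases strictly from $K(0^+)\le B$ to infinity.

**Theorem 2.** *In the model of Eq. (6), let $w\to0$, $W\to\infty$, and $\tau_A/(t_0W^{1/a})\to0$. Then*

$$\chi_A(s/\tau_\beta)\longrightarrow\frac{1}{1+g}\;\frac1{1+s^{a}} , \tag{14}$$

*with $a$ given by Eq. (5). The convergence is uniform for $s$ in compact subsets of $\mathbb C\setminus(-\infty,0]$ and for $\kappa$ in compact subsets of $(0,1)$. Furthermore,*

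$$\tau_\beta=b\,t_0\left[\frac{W}{\Gamma(1+a)}\right]^{1/a},\qquad \frac{a}{\Gamma(1/a-1)}\le b\le\frac{3+o(1)}{a\kappa}. \tag{15}$$

The bounds of Sec. III A confine the modulus between two power laws. They do not yet fix the line shape, because the modulus could oscillate between them. The next lemma excludes this.

**Lemma 3.** *Let $x$ be a Bernstein function and $X(s)=\langle x\rangle_s$. Suppose that $R(s)=s^aX(s)$ lies between two positive constants, and that*

$$1/X(s)=\kappa\langle1/x\rangle_s\qquad\text{for all } s>0. \tag{16}$$

*Then $R$ is constant.*

*Proof.* We first show that $R$ has a limit at large $s$. The Cauchy-Schwarz inequality gives $\langle t^{-a}\rangle_s^2\le\langle1/x\rangle_s\langle xt^{-2a}\rangle_s$. Insert Eq. (16) and

$$t^{-2a}=\frac1{\Gamma(2a)}\int_0^\infty\gamma^{2a-1}e^{-\gamma t}d\gamma ,$$

and substitute $\gamma=su$. The result is

$$R(s)\le\int_0^\infty R\big(s(1+u)\big)\,p(u)\,du,\qquad p(u)=\frac{u^{2a-1}(1+u)^{-1-a}}{\kappa\,\Gamma(2a)\Gamma(1-a)^2}. \tag{17}$$

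The numerator of $p$ integrates to $\Gamma(2a)\Gamma(1-a)/\Gamma(1+a)$. By Eq. (5), $p$ is therefore a probability density.

Let $P(h)$ be the probability that $\ln(1+u)>h$. It is integrable on $(0,\infty)$. Set

$$J(\sigma)=\int_0^\infty R(e^{\sigma+h})P(h)\,dh .$$

The derivative $J'(\sigma)$ is the right side minus the left side of Eq. (17) at $s=e^\sigma$. So $J$ is non-decreasing and bounded, and it converges as $\sigma\to\infty$.

The Wiener-Pitt theorem [18] states that a bounded, uniformly continuous function converges at infinity if its convolution with an integrable kernel does, provided the Fourier transform of the kernel has no zero. Both conditions hold here:

- $R(e^\sigma)$ is bounded and Lipschitz continuous, because $X$ decreases and $sX$ increases.
- The transform of $P$ is positive at $k=0$. For $k\neq0$ it equals $[\int(1+u)^{ik}p(u)\,du-1]/(ik)$, which cannot vanish because $p$ is a density.

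Hence $R(s)$ tends to a limit $R_\infty$ as $s\to\infty$.

Now suppose that $R$ takes a value $R_0\ne R_\infty$, and let $s$ be the largest point where it does. The function $z=R_0t^a/\Gamma(1+a)$ also solves Eq. (16), with $Z(s')=R_0s'^{-a}$. Subtracting the two equations at $s$ gives

$$\Big\langle\frac{x-z}{xz}\Big\rangle_s=0 .$$

The weight $1/(xz)$ is completely monotone and not constant, and $X-Z$ has one strict sign on $(s,\infty)$. This contradicts Lemma 1. The required integrability follows from Eq. (4), which bounds $x$ below by a multiple of $t^a$. ∎

*Proof of Theorem 2.* Put $K_\beta=(1+g)/w=N/W$. Equation (12) at $s=1/\tau_\beta$ is the lower bound in Eq. (15). It implies

$$\frac{\tau}{\tau_\beta K_\beta}=O(W^{1-1/a})\to0 ,$$

and we also have $B/K_\beta\to0$. Equation (8), with $V/N\to\kappa$ and $t_1\to3t_0/(a\kappa)$, then gives the upper bound in Eq. (15).

For Eq. (14), take any parameter sequence as in the theorem along which $\kappa$ converges in $(0,1)$. It suffices to find a subsequence on which Eq. (14) holds. Define

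$$x_j(t)=K_\beta\,y(\tau_\beta t),\qquad X_j(s)=\langle x_j\rangle_s=K_\beta/K(s/\tau_\beta),$$

where $j$ labels the sequence. Then $X_j(1)=1$. By Eqs. (8), (12), and (15), there are positive constants $c$ and $C$ such that

$$c\,s^a\le1/X_j(s)\le C\,s^a+o(1)\,(1+s)\qquad\text{for all } s>0. \tag{18}$$

By Eq. (4), the increasing functions $x_j$ are bounded by a fixed multiple of $t^a$. Helly's selection theorem gives a subsequence converging pointwise to a Bernstein function $x$. By dominated convergence, $X_j\to X=\langle x\rangle$. Equation (18) places $s^aX$ between two positive constants, so $x(t)>0$ for $t>0$.

Equation (11) gives, for each $t>0$,

$$\frac{1+m(\tau_\beta t)}{K_\beta}=\frac{1-\kappa+G(\phi)}{K_\beta}+\kappa\,\frac{1-\phi^N}{x_j(t)}\longrightarrow\frac{\kappa}{x(t)},$$

because $\phi^N\le e^{-Wx_j(t)}\to0$. By Eqs. (4) and (8), the left side is at most a constant times $1+t^{-a}$, with $a$ bounded away from 1. We may therefore pass to the limit in Eq. (3), which gives Eq. (16). Lemma 3 and $X(1)=1$ show that $X=s^{-a}$. Consequently,

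$$wK(s/\tau_\beta)\to(1+g)\,s^a .$$

For the probe, Eq. (3) reads

$$K_A=1+s\tau_A+w\,(K-1-s\tau)+\langle G_A(\phi)\rangle_s .$$

After replacing $s$ by $s/\tau_\beta$, both friction terms vanish in the limit. Also $0\le g-\langle G_A(\phi)\rangle\le G_A'(1)\chi\to0$. Thus $K_A\to(1+g)(1+s^a)$ for all $s>0$.

Finally, $\chi_A(s)=\int\gamma(s+\gamma)^{-1}d\rho_A(\gamma)$ is analytic and locally uniformly bounded in the cut plane. Vitali's theorem extends the convergence to that domain. ∎

The peak of Eq. (14) has the features that were missing in Ref. [7].

*It is a secondary process.* It carries the fraction $1/(1+g)$ of the response. The remainder relaxes only when the host does. By Eq. (12), this takes a time of at least order $t_0N^{1/a}\asymp w^{-1/a}\tau_\beta$, and in the glass part of it never relaxes. Equation (14) does not involve $G$, so the peak is the same in the liquid and in the glass. If $wN^{1-a}\to\infty$, one may take $\tau_A=\tau$, and the peak is then far slower than both friction times.

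*Its width and frequency vary.* Keep $N$ and $w$ fixed and large and small enough, respectively, and let $\kappa$ grow on cooling. The peak broadens according to Eq. (5) and shifts according to

$$\ln(\tau_\beta/t_0)=\frac{\ln W}{a(T)}+O(1). \tag{19}$$

For example, $\kappa=0.637$, $0.757$, and $0.858$ correspond to $a=0.5$, $0.4$, and $0.3$. With $W=500$, the factor $W^{1/a}$ grows from $2.5\times10^5$ to $10^9$ over this range. The limit $a<0.396$ does not apply, because $a$ is not the critical exponent of a bifurcation.

*It can follow an Arrhenius law.* If $\kappa(T)$ is such that $a=T/T_1$, Eq. (19) is an Arrhenius law with $E=k_BT_1\ln W$, up to a bounded prefactor. This is a choice of $\kappa(T)$, which the schematic model does not predict. The link between width and position in Eq. (19) holds for every choice and can be tested.

*It is tied to the α relaxation.* For $G=0$, Eqs. (13) and (15) give $\tau_\beta\asymp t_0^{1-\nu}\tau_\alpha^{\nu}$, with the temperature-independent exponent $\nu=\ln W/\ln N$. This has the form of the coupling-model relation [19] used in Ref. [7] to identify the JG process. We do not identify $\nu$ with the Kohlrausch exponent.

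In the same frequency window, the host itself shows only a weak wing, $\chi\simeq(s\tau_\beta)^{-a}/K_\beta$. The same process can thus be a peak for one observable and a wing for another.

### C. Can quadratic models produce a JG relaxation?

Microscopic MCT and the Sjögren model have kernels of degree two. To measure slow relaxation in their glass states, let $r_q(t)$ be the weight that $\rho_q$ gives to rates $0<\gamma\le1/t$. For a symmetric β peak located at $t$, this weight is at least half the relaxation strength. With $\Phi_q(s)=\langle\phi_q\rangle_s=\int s(s+\gamma)^{-1}d\rho_q$,

$$r_q(t)\le2\,[\Phi_q(1/t)-f_q]. \tag{20}$$

**Theorem 3.** *Let all $F_q$ have degree at most two, and let all $f_q>0$. Put*

$$S=\sum_q\frac{1-f_q}{f_q},\qquad \tau_*=\max_q\tau_q\frac{1-f_q}{f_q},\qquad L=\ln\frac t{\tau_*}>0,$$

*and $\epsilon=(\pi S/L)^2+e^{-L/2}$. Let $f^\epsilon$ be the long-time limit for the kernels $(1+\epsilon)F_q$. Then*

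$$r_q(t)\le2\,(f^\epsilon_q-f_q). \tag{21}$$

*Proof.* Let $c_q(s)$ be the standard deviation of $\phi_q$ in the average $\langle\cdot\rangle_s$, divided by $\Phi_q(s)$. The standard deviation of $e^{-\gamma t}$ is $u/[(1+u)\sqrt{1+2u}]$ with $u=\gamma/s$. For $\gamma>0$, its integral over $\ln s$ equals $\pi/2$. Minkowski's inequality and $\Phi_q\ge f_q$ give

$$\int_0^\infty\sum_qc_q(s)\,\frac{ds}{s}\le\frac{\pi S}{2}.$$

The interval $[1/t,\,e^{L/2}/t]$ therefore contains a point $s$ with $\sum_qc_q\le\pi S/L$. At this point,

$$\langle\phi_k\phi_l\rangle_s\le[1+(\pi S/L)^2]\,\Phi_k\Phi_l,\qquad s\tau_q\le e^{-L/2}F_q(f)\le e^{-L/2}F_q(\Phi).$$

Equation (3) then gives $\Phi_q/(1-\Phi_q)\le(1+\epsilon)F_q(\Phi)$, so $\Phi(s)\le f^\epsilon$ by (b). As $\Phi_q$ increases with $s$, Eq. (20) completes the proof. ∎

Equation (21) implies a sum rule. Parametrize a cooling path by $\ell$ such that $F^{(\ell+h)}\ge e^hF^{(\ell)}$ for $h\ge0$. Use the largest $\epsilon$ on $[\ell_1,\ell_2]$, and assume that the path extends to $\ell_2+\epsilon$. Then $f^\epsilon(\ell)\le f(\ell+\epsilon)$, and integration gives

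$$\int_{\ell_1}^{\ell_2}r_q(t)\,d\ell\le2\epsilon\,[1-f_q(\ell_1)]. \tag{22}$$

The right side falls as $1/\ln^2t$, whatever bifurcations lie on the path. A β process that keeps its strength over a range of couplings can therefore be very slow only if $S$ is large. Since $S$ grows with the number of correlators, the bound is restrictive mainly for schematic models.

For the Sjögren model, $m=v_1\phi+v_2\phi^2$ and $m_A=v_A\phi\phi_A$, a much stronger bound holds. On its line of discontinuous transitions $f=1-\lambda$, where $\lambda$ is the exponent parameter [5]. The condition $f\ge1/4$ thus covers all glasses reached by increasing the couplings from a transition with $\lambda\le3/4$, including the typical value 0.7.

**Theorem 4.** *In the Sjögren model let $f\ge1/4$ and $f_A>0$. Let $\eta=(1-f)^2F'(f)\le1$ be the stability eigenvalue. Then for $t\ge\tau$*

$$\frac{r_A(t)}{1-f_A}\le\frac2{f_A}\left[\frac{\tau_A}{t}+3\min\left\{\Big(\frac\tau t\Big)^{0.3},\ \frac{2}{1-\eta}\Big(\frac\tau t\Big)^{0.6}\right\}\right]. \tag{23}$$

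*Proof.* Write $\phi=f+(1-f)\psi$ and $\Psi=\langle\psi\rangle_s$. The bound $\eta\le1$ follows from (b). The static equation gives $\eta=1-f+v_2f(1-f)^2$, so $v_2(1-f)^3\le1-f\le3/4$. Equation (3) becomes

$$\frac{\Psi}{1-\Psi}=(1-f)s\tau+\eta\Psi+v_2(1-f)^3\langle\psi^2\rangle_s\le s\tau+\eta\Psi+\tfrac34\langle\psi^2\rangle_s . \tag{24}$$

Take $z=(t/\tau)^{-0.3}/\Gamma(0.7)$, so that $\langle z\rangle_s=(s\tau)^{0.3}$. Because $\Gamma(0.4)/\Gamma(0.7)^2<1.32$, we have $\frac34\langle z^2\rangle_s<(s\tau)^{0.6}$. We also have $\psi^2-z^2\le2\psi(\psi-z)$. By Lemma 1, $\langle\psi^2\rangle_s\le\langle z^2\rangle_s$ whenever $\Psi\le\langle z\rangle$ on $[s,\infty)$.

For $s\tau\ge1$, $\Psi<\langle z\rangle_s$ holds trivially. At a largest meeting point, Eq. (24) would give $\Psi+\Psi^2+\Psi^3<s\tau+\Psi+\Psi^2$. This means $(s\tau)^{0.9}<s\tau$, which is impossible for $s\tau<1$. Hence $\Psi\le(s\tau)^{0.3}$ for all $s$. Equation (24) now also gives $(1-\eta)\Psi\le2(s\tau)^{0.6}$ for $s\tau\le1$.

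Define $\psi_A$ and $\Psi_A$ in the same way. We have $(1-f_A)v_A=1/f$ and

$$\phi\phi_A-ff_A\le(1-f)\psi+f(1-f_A)\psi_A .$$

Equation (3) for the probe then gives $\Psi_A\le s\tau_A+3\Psi+(1-f_A)\Psi_A$. Together with Eq. (20), this proves Eq. (23). ∎

For BZP, Ref. [7] reports $\tau_\beta=8.8\times10^{-15}\,\mathrm{s}\times\exp(0.36\,\mathrm{eV}/k_BT)$, which is $3\times10^{-5}$ s at 190 K. Assume friction times of at most 3 ps. The right side of Eq. (23) is then below $0.05/f_A$ even at the transition, and below $8\times10^{-4}/[(1-\eta)f_A]$ inside the glass. On cooling, the bound falls as $\exp(-0.3E/k_BT)$, whereas the measured β strength depends only weakly on temperature [7]. Equation (23) involves no asymptotic expansion and allows any temperature dependence of $v_1$, $v_2$, and $v_A$ within its hypotheses.

## IV. SUMMARY AND CONCLUSIONS

We have examined whether idealized MCT can contain a β relaxation of the kind measured in BZP. For overdamped dynamics, the findings are:

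i) The model of Eq. (6) has a secondary CC peak in the liquid and in the glass. Its exponent covers the whole interval $(0,1)$, and a single coupling constant controls both its width and its strongly varying relaxation time.

ii) For given distance from the transition and given total coupling, no one-component liquid is slower than the host of this model, up to a prefactor.

iii) In glasses with quadratic couplings, slow relaxation obeys the sum rule of Eq. (22). In the Sjögren model with $f\ge1/4$, its weight falls at least as a power of the relaxation time.

The last point supports the conclusion of Ref. [7] that the picosecond CC peak of Refs. [4,5] is not the JG relaxation. The first shows that the obstacle lies in that model and not in the idealized theory: the temperature dependence of frequency and width demanded in Ref. [7] arises without hopping.

These results have limits. Inertia, which was included in the fits of Refs. [4,5], is not covered by our proofs. Equation (14) is a limit law without a rate of convergence, although Eqs. (8) and (12) hold for every $N$. Equation (6) is a schematic model of high degree, and we have neither derived it from the structure of a molecular liquid nor fitted it to spectra. Whether its mechanism operates in BZP is open, and Eq. (19) offers a direct experimental check.
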